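# Baxter–Bazhanov–Stroganov model: separation of variables at non-generic parameters and the dimensions of eigenspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic Baxter–Bazhanov–Stroganov chain is known to be solvable by separation of variables at generic parameters. We extend the separation to chains in which $B(\lambda)$ has Jordan blocks and its zeros meet those of the quantum determinant. Each eigenspace of the transfer matrix is a tensor product of local factors, determined by the Smith normal form of the Baxter operator. If the averaged monodromy matrix vanishes nowhere and is non-resonant at $0$ and $\infty$, the dimension is $2^m$, where $m$ is the degree of an explicit greatest common divisor. In general it need not be a power of two: every binomial coefficient $\binom N\ell$ occurs in the $N$-state chain with $N$ sites.

## 1. Introduction

We determine the eigenspaces of the transfer matrix of the periodic Baxter–Bazhanov–Stroganov (BBS) chain, or $\tau^{(2)}$ model [2, 3, 4], at non-generic parameters. Von Gehlen, Iorgov, Pakuliak and Shadura [1] solved this chain by Sklyanin's separation of variables (SoV) [5]. They diagonalized the entry $B(\lambda)$ of the monodromy matrix and built eigenvectors from solutions of Baxter equations. They also showed that these equations are solvable exactly when a functional relation holds. Their construction requires the zeros of the averaged $B(\lambda)/\lambda$ to be simple, non-zero and distinct from those of the averaged determinant.

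Section 2 states a separated form of the chain that allows all these conditions to fail, and Section 3 proves it. Section 4 computes the eigenspaces. Section 5 extends the result to further chains by adding two sites. Section 6 evaluates the dimensions, and Section 7 lists the cases left open. An Appendix contains one operator calculation.

### 1.1. The BBS chain

Let $N,n\ge2$, $\omega=e^{2\pi i/N}$, $\epsilon=(-1)^N$ and $g=n-1$. Site $k$ carries $\mathbb C^N$, with $u_k|\gamma\rangle=\omega^\gamma|\gamma\rangle$ and $v_k|\gamma\rangle=|\gamma+1\rangle$. Put

$$
L_k(\lambda)=\begin{pmatrix}1+\lambda\kappa_kv_k&\lambda u_k^{-1}(a_k-b_kv_k)\\ u_k(c_k-d_kv_k)&\lambda a_kc_k+v_kb_kd_k/\kappa_k\end{pmatrix},\qquad 
L_1\cdots L_n=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
$$

The parameters form a point $p\in(\mathbb C^*)^{5n}$. The transfer matrix is $\mathbf t=A+D$.

We fix the sector $V$ on which $v_1\cdots v_n=\omega^\rho$. It has dimension $N^g$. On $V$ the coefficients of $\lambda^0$ and $\lambda^n$ in $A$ and $D$ are

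$$
A_0=1,\quad A_\infty=\omega^\rho\prod_k\kappa_k,\quad D_0=\omega^\rho\prod_k\frac{b_kd_k}{\kappa_k},\quad D_\infty=\prod_ka_kc_k .
$$

A polynomial $t(\lambda)$ of degree at most $n$ is *admissible* if these two coefficients of $t$ are $A_0+D_0$ and $A_\infty+D_\infty$. Its eigenspace $\mathcal E_t$ consists of the $\Psi\in V$ with $\mathbf t(\lambda)\Psi=t(\lambda)\Psi$ for all $\lambda$. We call the end $0$ *resonant* if $A_0^N=D_0^N$, and the end $\infty$ resonant if $A_\infty^N=D_\infty^N$.

We use the following consequences of the $RTT$ relations, as given in [1]. Each of $A(\lambda)$, $B(\lambda)$, $\mathbf t(\lambda)$ is a commuting family, and

$$
(\lambda-\omega\lambda')A(\lambda)B(\lambda')=\omega(\lambda-\lambda')B(\lambda')A(\lambda)+\lambda'(1-\omega)A(\lambda')B(\lambda),\tag{1}
$$

$$
A(\omega\lambda)D(\lambda)-C(\omega\lambda)B(\lambda)=\omega^\rho F(\lambda)\quad\text{on }V.\tag{2}
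$$

Here $F=f_1\cdots f_{2n}$, with $f_{2k-1}=c_k\lambda+d_k/\kappa_k$ and $f_{2k}=b_k+\omega a_k\kappa_k\lambda$. The zeros $\mu_j$ of the $f_j$ are the *determinant zeros*. We say that $\lambda$ *lies over* $x$ if $\lambda^N=x$.

### 1.2. Averaged monodromy and the functional relation

Write $x=\lambda^N$ and $\langle f\rangle(x)=\prod_{s\in\mathbb Z_N}f(\omega^s\lambda)$. By Proposition 1.5 of Tarasov [6], the averages $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ of $A,B,C,D$ are scalars and form the matrix $\mathcal T=\mathcal L_1\cdots\mathcal L_n$. Here $\mathcal L_k$ is the entrywise average of $L_k$. It factorizes, in the manner of [2], as

$$
\mathcal L_k=H_{2k-1}H_{2k},\qquad
H_{2k-1}=\begin{pmatrix}1&\epsilon x\\c_k^N&d_k^N/\kappa_k^N\end{pmatrix},\quad
H_{2k}=\begin{pmatrix}1&-\epsilon a_k^Nx\\-\kappa_k^N&b_k^N\end{pmatrix},
$$

and $\det H_j=\langle f_j\rangle$. Write $\mathcal B=x\beta(x)$. If $\beta\not\equiv0$, we assign it $g-\deg\beta$ zeros at $\infty$, so that it has $g$ zeros on the sphere.

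For admissible $t$ put $z(\lambda)=\omega^\rho F(\lambda/\omega)$ and

$$
M_t(\lambda)=\Gamma(\omega^{N-1}\lambda)\cdots\Gamma(\omega\lambda)\Gamma(\lambda),\qquad
\Gamma=\begin{pmatrix}t&-z\\1&0\end{pmatrix}.
$$

The off-diagonal entries are $(M_t)_{21}=\tau_t(\lambda)$ and $(M_t)_{12}=-z(\lambda)\tau_t(\omega\lambda)$. The polynomial $\tau_t$ is the $\tau^{(N)}$ of the fusion hierarchy. It is the tridiagonal determinant with diagonal $t(\lambda),\dots,t(\omega^{N-2}\lambda)$ and off-diagonal products $z(\omega\lambda),\dots,z(\omega^{N-2}\lambda)$. Its lowest and highest coefficients show that $\tau_t\not\equiv0$ unless both ends are resonant.

The trace $P_t=\operatorname{tr}M_t$ depends only on $x$. The functional relation of [2, 3, 4, 1] is

$$
P_t(x)=\mathcal A(x)+\mathcal D(x).\tag{3}
$$

For admissible $t$, the coefficients of $x^0$ and $x^n$ in (3) agree automatically [1].

Finally, let $G_t(x)$ be the monic polynomial of highest degree such that $G_t(\lambda^N)$ divides $\tau_t(\lambda)$. If $\tau_t\equiv0$, put $G_t=0$.

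### 1.3. Earlier work and results

The closest improvement of [1] is due to Grosjean and Niccoli [7]. For odd $N$ and almost all parameters they proved that the spectrum is simple and is characterized by a functional equation. Their argument uses $\mathcal A\ne\mathcal D$ at the zeros of $\beta$, which fails for homogeneous chains. Xu et al. [8] gave an inhomogeneous $T$–$Q$ relation for generic parameters.

For the Baxter–Fendley chain, a limit of the BBS chain, Li, Liu and Batchelor [9] obtained the spectrum with algebraic multiplicities. Feng and Chen [10] studied Jordan blocks in that chain. SoV for a non-diagonalizable XXX transfer matrix is treated in [11]. Power-of-two degeneracies are familiar from the loop algebra symmetry of the six-vertex and superintegrable models [12, 13].

Our main results are the normal form of Theorem 1 and the description of eigenspaces in Theorem 2. With non-resonant ends and $\mathcal T(x)$ nowhere zero, they give

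$$
\dim\mathcal E_t=2^{\,\deg\gcd(\mathcal B,\ \mathcal C,\ \mathcal A-\mathcal D,\ G_t)}\tag{4}
$$

for every solution $t$ of (3). Theorem 4 proves this under a weaker hypothesis. Theorem 5 shows that other dimensions occur when $\mathcal T$ vanishes.

Three ideas come from other settings. Treating the spectrum as a scheme follows Mukhin, Tarasov and Varchenko [14]. Difference operators on symmetric functions, and continuation across codimension two, are used for Coulomb branches [15]. The form of the local factors was suggested by Arinkin's Poincaré sheaf [16]. The proofs below do not use results of these three papers.

## 2. Separation of variables at multiple zeros

### 2.1. Cuts

A *cut* at $x_0\in\mathbb C^*$ is a pair $0\le i\le j\le2n$ such that those of $\mu_{i+1},\dots,\mu_j$ which lie over $x_0$ are all equal. It splits the monodromy as

$$
\mathcal T=\mathcal T'\,\mathcal T^{\rm m}\,\mathcal T''=(H_1\cdots H_i)(H_{i+1}\cdots H_j)(H_{j+1}\cdots H_{2n}),
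$$

and splits $F=F'F^{\rm m}F''$ in the same way.

**Definition.** The chain is *separable* if $\mathcal B\not\equiv0$ and, at every zero $x_0\in\mathbb C^*$ of $\mathcal B$, there is a cut for which the first row of $\mathcal T'(x_0)$ and the second column of $\mathcal T''(x_0)$ are non-zero.

The condition at $x_0$ holds automatically in three cases:

- $\mathcal A(x_0)\ne0$: take $i=j=2n$.
- $\mathcal D(x_0)\ne0$: take $i=j=0$.
- The determinant zeros over $x_0$ are all equal: take $i=0$, $j=2n$.

Multiple zeros of $\beta$, zeros at $0$ and $\infty$, and resonant ends are all allowed.

### 2.2. Coefficients of the Baxter equation

Fix a separable point $p_0$. Take small disjoint discs around the zeros of $\beta$ in the $x$-sphere, and let $\Omega$ be their preimage in the $\lambda$-sphere. Let $p$ vary in a neighbourhood $\mathcal U$ of $p_0$ so small that the zeros stay in the discs.

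A *Baxter pair* consists of functions $\alpha,\delta$ on $\Omega\times\mathcal U$ as follows. Over the discs in $\mathbb C^*$ they are holomorphic and satisfy

$$
\alpha(\lambda)\delta(\omega\lambda)\equiv\omega^\rho F(\lambda),\qquad\langle\alpha\rangle\equiv\mathcal A,\qquad\langle\delta\rangle\equiv\mathcal D\pmod{\mathcal B}.\tag{5}
$$

Over discs at $0$ and $\infty$, if these are present, we take respectively

$$
\alpha=\mathcal A^{1/N},\qquad \alpha=A_\infty\lambda^n\big(\mathcal A/\langle A_\infty\lambda^n\rangle\big)^{1/N},
$$

with the root equal to $1$ at the centre, and we put $\delta(\omega\lambda)=\omega^\rho F(\lambda)/\alpha(\lambda)$. On these two discs $\langle\alpha\rangle=\mathcal A$ and $\langle\delta\rangle=\mathcal D-\mathcal B\mathcal C/\mathcal A$. Moreover $\delta(0)=D_0$ and $\delta/\lambda^n\to D_\infty$.

**Lemma 1.** *A separable chain has a Baxter pair.*

**Proof.** The discs can be treated separately. Let $x_0\in\mathbb C^*$ and take a cut as in the Definition. Near $(x_0,p_0)$, complete the first row of $\mathcal T'$ to a holomorphic matrix $W'$ of determinant one. Complete the second column of $\mathcal T''$ to such a matrix $W''$. Then

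$$
\mathcal T=\begin{pmatrix}1&0\\ *&\langle F'\rangle\end{pmatrix}
\begin{pmatrix}\varphi&\mathcal B\\ *&\psi\end{pmatrix}
\begin{pmatrix}\langle F''\rangle&0\\ *&1\end{pmatrix},
$$

where the middle factor is $W'\mathcal T^{\rm m}W''$. Modulo $\mathcal B$ this gives

$$
\mathcal A\equiv\varphi\langle F''\rangle,\qquad \mathcal D\equiv\psi\langle F'\rangle,\qquad \varphi\psi\equiv\langle F^{\rm m}\rangle .
$$

Choose $\lambda_0$ over $x_0$ such that $F^{\rm m}(\omega^s\lambda_0)\ne0$ for $s\neq0$. Put

$$
\begin{aligned}
&\alpha(\lambda)=F''(\lambda),&&\delta(\omega\lambda)=\omega^\rho F'(\lambda)F^{\rm m}(\lambda)&&\text{near }\omega^s\lambda_0,\ s\ne0,\\
&\alpha(\lambda)=\varphi F''(\lambda),&&\delta(\omega\lambda)=\frac{\omega^\rho\psi F'(\lambda)}{\prod_{s\ne0}F^{\rm m}(\omega^s\lambda)}&&\text{near }\lambda_0 .
\end{aligned}\tag{6}
$$

The three congruences above now give (5). ∎

### 2.3. The separated representation

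Consider holomorphic functions of $(\lambda_1,\dots,\lambda_g)\in\Omega^g$. Let $I_p$ be the ideal generated by the symmetric functions of $x_k=\lambda_k^N$ that vanish when the $x_k$ are the $g$ zeros of $\beta$. Denote the quotient algebra by $\widetilde R_p$ and its symmetric part by $R_p$.

The map $\operatorname{Sym}^g\Omega\to\operatorname{Sym}^g(\Omega/\mathbb Z_N)$ is a finite map of degree $N^g$ between manifolds, so it is flat. Hence the $R_p$ form a holomorphic vector bundle of rank $N^g$ over $\mathcal U$.

Let $S_k$ substitute $\omega\lambda_k$ for $\lambda_k$. For symmetric $Q$, define $\hat A(\lambda)Q$ as the polynomial in $\lambda$ of degree at most $n$ with end coefficients $A_0Q$, $A_\infty Q$ and with the values in (7). Define $\hat D(\lambda)Q$ likewise from $D_0,D_\infty$:

$$
\hat A(\lambda)Q\big|_{\lambda=\lambda_k}=\alpha(\lambda_k)S_kQ,\qquad
\hat D(\lambda)Q\big|_{\lambda=\lambda_k}=\delta(\lambda_k)S_k^{-1}Q.\tag{7}
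$$

This is interpolation at the nodes $0,\infty,\lambda_1,\dots,\lambda_g$. It could produce simple poles where two nodes collide. There the two prescribed values agree, by the symmetry of $Q$ or by the end values of $\alpha,\delta$. So the coefficients are holomorphic. The operators are linear over symmetric functions of the $x_k$, and therefore act on $R_p$.

Fix $\lambda_*\in\mathbb C^*$ outside the closure of $\Omega$. Since $\mathcal B(\lambda_*^N)\ne0$, the operator $B(\lambda_*)$ is invertible. Put

$$
\mathbf b(\lambda)=\frac{\lambda_*}{\lambda}B(\lambda)B(\lambda_*)^{-1},\qquad
\hat b(\lambda)=\prod_{k=1}^g\frac{\lambda-\lambda_k}{\lambda_*-\lambda_k}.
$$

The operator $\mathbf b(\lambda)$ preserves $V$.

**Theorem 1.** *Take a separable point $p_0$ and any Baxter pair. For $p$ near $p_0$ there is a holomorphic family of isomorphisms $\Phi_p:R_p\to V$ that carries $\hat A,\hat D,\hat b$ to $A,D,\mathbf b$.*

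## 3. Proof of the separation theorem

We construct $\Phi_p$ at generic points, prove irreducibility outside codimension two, and then continue $\Phi_p$ to $p_0$.

Use $\mu_j,\kappa_k,a_k,c_k$ as coordinates on parameter space. If all $c_k\to0$ with the other coordinates fixed, then

$$
\mathcal B\to-\epsilon x\,a_n^N(1-\epsilon\kappa_n^N\mu_{2n}^N)\prod_{k<n}(1-\epsilon\kappa_k^Nx).\tag{8}
$$

Call $p$ *regular* if $\beta$ has $g$ distinct zeros in $\mathbb C^*$ and $\det\mathcal T$ vanishes at none of them. By (8), the regular points form a dense open set. Formula (8) also shows that $\mathcal B(\mu_i^N)$ is not identically zero for any fixed values of the $\mu_j$. Thus

$$
\Sigma=\bigcup_{i<j}\{\mu_i^N=\mu_j^N,\ \mathcal B(\mu_i^N)=0\}
$$

has codimension at least two.

### 3.1. Regular points

This step is the SoV of [1] in our normalization. Let $x_1,\dots,x_g$ be the zeros of $\beta$. Averaging shows that any joint eigenvalue of $\mathbf b(\lambda)$ equals $\hat b(\lambda)$ for some tuple $\boldsymbol\lambda$ with $\lambda_k^N=x_k$.

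By (1), $A(\lambda_k)$ sends an eigenvector to an eigenvector in which $\lambda_k$ is replaced by $\lambda_k/\omega$. The image is non-zero because $\mathcal A(x_k)\ne0$. So all $N^g$ tuples occur, and the eigenvectors $\Psi_{\boldsymbol\lambda}$ form a basis.

The operators $A(\lambda)$ commute and $\langle\alpha\rangle(x_k)=\mathcal A(x_k)$. We can therefore normalize the basis to satisfy the first of the following formulas. The second then follows from (2) and (5):

$$
A(\lambda_k)\Psi_{\boldsymbol\lambda}=\alpha(\lambda_k/\omega)\Psi_{S_k^{-1}\boldsymbol\lambda},\qquad
D(\lambda_k)\Psi_{\boldsymbol\lambda}=\delta(\omega\lambda_k)\Psi_{S_k\boldsymbol\lambda}.
$$

Here $R_p$ is the space of functions on the $N^g$ tuples. Put

$$
\Phi_pQ=\sum_{\boldsymbol\lambda}\mathfrak m(\boldsymbol\lambda)Q(\boldsymbol\lambda)\Psi_{\boldsymbol\lambda},\qquad
\mathfrak m=\prod_k\lambda_k\prod_{k<s}(\lambda_k-\lambda_s).
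$$

Expand each $A(\lambda)\Psi_{\boldsymbol\lambda'}$ by interpolation at $0,\infty$ and $\boldsymbol\lambda'$. The $\Psi_{\boldsymbol\lambda}$-component of $A(\lambda_k)\Phi_pQ$ then comes only from $\boldsymbol\lambda'=S_k\boldsymbol\lambda$. The corresponding Lagrange factor is

$$
\omega^{-1}\prod_{s\ne k}\frac{\lambda_k-\lambda_s}{\omega\lambda_k-\lambda_s}=\frac{\mathfrak m(\boldsymbol\lambda)}{\mathfrak m(S_k\boldsymbol\lambda)} .
$$

The component is thus $\mathfrak m(\boldsymbol\lambda)\alpha(\lambda_k)Q(S_k\boldsymbol\lambda)$, which is (7). The calculation for $D$ is the same with $S_k^{-1}$.

### 3.2. Irreducibility outside $\Sigma$

Let $p\notin\Sigma$, and let $J\subset R_p$ be a non-zero subspace invariant under $\hat A,\hat D,\hat b$. We show that $J=R_p$.

The coefficients of $\hat b$ generate the algebra $R_p$, so $J$ is an ideal. Put $\widetilde J=J\widetilde R_p$. This ideal is stable under permutations. By (7) it is also stable under $\alpha(\lambda_k)S_k$ and $\delta(\lambda_k)S_k^{-1}$, where we divide by $\lambda_k^n$ near $\infty$.

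The algebra $\widetilde R_p$ is a direct sum of local rings, indexed by the tuples $\boldsymbol\lambda$ lying over the zeros of $\beta$. Over each zero in $\mathbb C^*$, the product $\alpha(\lambda)\delta(\omega\lambda)$ vanishes at no more than one of the $N$ points. So any two tuples are joined by permutations and by shifts for which both coefficients are invertible. These operations identify the local components of $\widetilde J$.

It is therefore enough to consider a tuple whose entries with equal $N$th powers are equal. Let $\mathcal G$ be its stabilizer in the group generated by the permutations and the $S_k$. This is a reflection group, generated by transpositions and by the $S_k$ with $\lambda_k\in\{0,\infty\}$. In the local coordinates given by $\lambda_k$ or $1/\lambda_k$, the local ring is the coinvariant algebra of $\mathcal G$.

For a generating reflection $s$ with mirror $l_s=0$, put $\partial_s=l_s^{-1}(1-s)$. We claim that $\partial_s$ preserves the local component of $\widetilde J$. By the Leibniz rule it suffices to check this on $Q\in J$.

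- A transposition gives $\partial_sQ=0$.
- If $\lambda_k$ is near $0$, evaluate the polynomial $(\hat A(\lambda)-1)Q/\lambda$ at $\lambda=\lambda_k$. This gives $\lambda_k^{-1}(\alpha S_k-1)Q\in\widetilde J$. Since $\alpha(0)=1$ and $S_kQ\in\widetilde J$ locally, we obtain $\partial_sQ\in\widetilde J$.
- Near $\infty$, use $(\hat A(\lambda)-A_\infty\lambda^n)Q/\lambda^{n-1}$ in the same way.

A coinvariant algebra is a graded complete intersection. Every non-zero ideal therefore contains its homogeneous socle generator. A homogeneous element of positive degree that is killed by all $\partial_s$ is invariant, and hence zero. Applying suitable $\partial_s$ to the socle generator thus produces a non-zero constant. So $\widetilde J=\widetilde R_p$, and symmetrization gives $J=R_p$.

### 3.3. Continuation

The intertwining conditions are linear equations for $\Phi_p$ with holomorphic coefficients. At regular points their solution space is one-dimensional, by Sections 3.1 and 3.2.

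The ring of germs at $p_0$ has unique factorization. So there is a non-zero holomorphic solution whose matrix entries have no common factor. It vanishes only in codimension at least two.

Suppose that $\det\Phi_{p_0}=0$. Then $\det\Phi_p$ vanishes on a hypersurface, which contains a point $p\notin\Sigma$ with $\Phi_p\ne0$. At that point $\ker\Phi_p$ is a proper non-zero invariant subspace. This contradicts Section 3.2, and Theorem 1 is proved. ∎

## 4. Periodic model. Eigenspaces and the functional relation

### 4.1. The local factors

Let $\Lambda$ be $\mathbb C[\xi_1,\dots,\xi_\ell]$ modulo the symmetric polynomials without constant term. For a composition $\nu=(\nu_1,\dots,\nu_N)$ of $\ell$ with $\nu_i\ge0$, divide the variables into consecutive blocks $X_i$ of sizes $\nu_i$. Let $\Lambda_\nu\subset\Lambda$ consist of the elements symmetric in each block. It is the cohomology ring of a partial flag variety.

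For $e=(e_1,\dots,e_N)$ with $e_i\in\{0,1,\dots,\infty\}$, define

$$
K(\ell;e)=\bigoplus_\nu\{q\in\Lambda_\nu:\ \xi^{e_i}q=0\text{ in }\Lambda\text{ for all }i\text{ and all }\xi\in X_i\}.
$$

Since $\xi_j^\ell=0$ in $\Lambda$, each $e_i$ may be replaced by $\min(e_i,\ell)$.

**Lemma 2.** *Let $J_\nu\subset\Lambda_\nu$ be generated by the complete symmetric functions $h_r(X_i)$ with $\nu_i>0$ and $r>e_i-\nu_i$. Then $\dim K(\ell;e)=\sum_\nu\dim\Lambda_\nu/J_\nu$. In particular:*

1. *$K(\ell;e)\ne0$ if and only if $\sum e_i\ge\ell$.*
2. *If $e=(e_1,e_2,0,\dots,0)$ with $e_1,e_2\le\ell\le e_1+e_2$, the dimension is $2^{e_1+e_2-\ell}$.*
3. *If $e=(1,\dots,1)$, the dimension is $\binom N\ell$.*

**Proof.** For $\xi\in X_i$, the ring $\Lambda_\nu[\xi]$ is free over $\Lambda_\nu$ with basis $1,\dots,\xi^{\nu_i-1}$. The divided difference over the block $X_i$ sends $\xi^r$ to $h_{r-\nu_i+1}(X_i)$ and defines a perfect pairing on this ring. Hence the $\nu$-summand of $K$ is the annihilator of $J_\nu$. By Poincaré duality its dimension is $\dim\Lambda_\nu/J_\nu$.

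The ideal $J_\nu$ is proper exactly when $\nu_i\le e_i$ for all $i$. This gives 1.

For 2, take $\nu=(j,\ell-j)$. The Schur functions of $X_1$ in the $j\times(\ell-j)$ rectangle form a basis of $\Lambda_\nu$. Up to sign, $h_r(X_2)$ is the $r$th elementary symmetric function of $X_1$. The quotient thus has a basis of diagrams with at most $e_1-j$ columns and at most $e_2-\ell+j$ rows. There are $\binom{e_1+e_2-\ell}{e_1-j}$ of these, and summing over $j$ gives 2.

In case 3, each $\nu\in\{0,1\}^N$ of sum $\ell$ contributes one dimension. ∎

### 4.2. The Baxter operator

For admissible $t$, define an operator on holomorphic functions on $\Omega$ by

$$
(\mathfrak B_tq)(\lambda)=\frac{t(\lambda)q(\lambda)-\alpha(\lambda)q(\omega\lambda)-\delta(\lambda)q(\lambda/\omega)}{w(\lambda)},\qquad w=\lambda(\lambda_*-\lambda)^{n-2}.
$$

Admissibility makes the result holomorphic at $0$ and $\infty$.

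Let $x_0$ be a zero of $\beta$ of multiplicity $\ell(x_0)$, with local coordinate $\xi=x-x_0$ or $\xi=1/x$. The germs at the points over $x_0$ form a free $\mathbb C\{\xi\}$-module of rank $N$, on which $\mathfrak B_t$ is linear. The Smith normal form gives two bases $Q_i$, $Q_i'$ of this module with

$$
\mathfrak B_tQ_i=\xi^{e_i}Q_i',\qquad i=1,\dots,N.
$$

Thus $Q_i$ solves the Baxter equation to order $e_i$. Write $e(x_0)=(e_1,\dots,e_N)$.

**Theorem 2.** *For a separable chain and an admissible $t$,*

$$
\mathcal E_t\;\cong\;\bigotimes_{\beta(x_0)=0}K\big(\ell(x_0);e(x_0)\big).\tag{9}
$$

*This space is non-zero if and only if $t$ satisfies (3).*

**Proof.** By Theorem 1 we may work in $R_p$. For $Q\in R_p$ consider

$$
\frac{(t(\lambda)-\hat A(\lambda)-\hat D(\lambda))Q}{w(\lambda)} .
$$

This is a polynomial of degree at most $g-1$ in $\zeta=1/(\lambda_*-\lambda)$, with coefficients in $R_p$. Put $\zeta_1=1/(\lambda_*-\lambda_1)$. The elements $1,\zeta_1,\dots,\zeta_1^{g-1}$ of $\widetilde R_p$ are linearly independent over $R_p$. So the polynomial vanishes if and only if its value at $\lambda=\lambda_1$ does. By (7) and symmetry, $Q$ is an eigenvector exactly when $\mathfrak B_t$, applied in any one variable, annihilates $Q$ in $\widetilde R_p$.

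Assign $\ell(x_0)$ of the variables to each zero $x_0$. This writes $R_p$ as a tensor product over the zeros, and each equation acts on a single factor. The solution space is therefore a tensor product.

An element of the factor at $x_0$ has a unique expansion

$$
\sum_{\chi:\{1,\dots,\ell\}\to\{1,\dots,N\}}q_\chi(\xi_1,\dots,\xi_\ell)\,Q_{\chi(1)}(\lambda_1)\cdots Q_{\chi(\ell)}(\lambda_\ell),\qquad q_\chi\in\Lambda.\tag{10}
$$

By symmetry it is determined by the coefficients with $\chi$ non-decreasing. These are arbitrary elements of the rings $\Lambda_\nu$, where $\nu_i=|\chi^{-1}(i)|$. The equation in the $j$th variable says that $\xi_j^{e_{\chi(j)}}q_\chi=0$ for every $\chi$. This proves (9).

By Lemma 2, the space is non-zero exactly when $\det\mathfrak B_t$ vanishes to order at least $\ell(x_0)$ at each zero. Expanding the cyclic tridiagonal determinant and using the properties of $\alpha,\delta$, we find

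$$
\det\mathfrak B_t\equiv\frac{P_t-\mathcal A-\mathcal D}{\langle w\rangle}\pmod{\xi^{\ell(x_0)}}.\tag{11}
$$

The right side is a rational function whose only possible pole is at $\lambda_*^N$, of order at most $g-1$. It can have $g$ zeros only if it vanishes identically, which is (3). ∎

Formula (10) gives all the eigenvectors in the separated variables. When the zeros are simple and the Baxter solutions are unique, it reduces to the product formula of [1].

### 4.3. Algebraic multiplicities

The next statement extends the counting argument of [9] from the Baxter–Fendley chain to the BBS chain. We need it in Section 5. Regard (3) as $g$ equations for the free coefficients $E_1,\dots,E_g$ of $t$, and let $\mathcal S_p$ be $\mathbb C[E_1,\dots,E_g]$ modulo these equations.

**Proposition 1.** *For every $p$, the eigenvalues of $\mathbf t$ on $V$ are the admissible solutions of (3). The dimension of the generalized eigenspace of $t$ equals the dimension of the local ring of $\mathcal S_p$ at $t$.*

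**Proof.** The equations have degree $N$. Their leading forms are the coefficients of $\langle E_1\lambda+\dots+E_g\lambda^g\rangle$. These do not depend on $p$ and have no common zero other than the origin, so they form a regular sequence. Hence $\mathcal S_p$ has a basis of $N^g$ monomials independent of $p$, and its multiplication matrices are continuous in $p$.

In the limit $a_k=b_k=c_k=d_k=0$, the transfer matrix is $\prod_k(1+\lambda\kappa_kv_k)$. It has $N^g$ distinct eigenvalues on $V$ when the $\kappa_k^N$ are distinct. So there are $N^g$ distinct eigenvalues for generic $p$, and by Theorem 2 they all solve (3).

It follows that, for generic $p$, any linear combination of the coefficients of $\mathbf t$ has the same characteristic polynomial on $V$ as the corresponding combination of the $E_j$ has on $\mathcal S_p$. By continuity this holds for all $p$. ∎

Together with (9), this decides for each separable chain whether $\mathbf t$ is diagonalizable.

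## 5. Chains that are not separable

Separability singles out a row and a column, and it excludes $\mathcal B\equiv0$. Both restrictions can be removed by adding two sites.

Take an $L$-operator $L_0$ with parameters $\kappa,a,b,c,d$, and an operator $L_{n+1}$ with parameters

$$
\kappa'=\frac{ac\kappa}{\omega bd},\quad a'=\frac{\kappa}{\omega d},\quad b'=\frac{a\kappa}{bd},\quad c'=\frac\kappa b,\quad d'=\frac{c\kappa}{\omega bd}.\tag{12}
$$

The Appendix shows that $\Theta=\sum_\gamma|\gamma\rangle\otimes|\gamma\rangle$ satisfies

$$
\big(L_{n+1}(\lambda)L_0(\lambda)\big)_{ij}\Theta=\delta_{ij}f(\lambda)\Theta,\qquad
f=\Big(1+\frac{a\kappa}{b}\lambda\Big)\Big(1+\frac{c\kappa}{\omega d}\lambda\Big).\tag{13}
$$

The vector $\Theta$ has charge zero. The extended chain $L_0L_1\cdots L_nL_{n+1}$ therefore satisfies

$$
\mathbf t^{\rm ext}(\Psi\otimes\Theta)=f\,\mathbf t\Psi\otimes\Theta,\qquad
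F^{\rm ext}(\lambda)=f(\lambda)f(\omega\lambda)F(\lambda),\qquad
\mathcal T^{\rm ext}=\langle f\rangle\,\mathcal L_0\mathcal T\mathcal L_0^{-1}.
$$

Consequently $P_{ft}=\langle f\rangle P_t$ and $\tau_{ft}(\lambda)=f(\lambda)\cdots f(\omega^{N-2}\lambda)\,\tau_t(\lambda)$.

**Theorem 3.** *Suppose that $\mathcal T$ is not identically a scalar matrix, and that every $x_0\in\mathbb C^*$ has a cut with $\mathcal T'(x_0)\ne0$ and $\mathcal T''(x_0)\ne0$. Let $t$ be an eigenvalue with $\tau_t\not\equiv0$. Then, for generic $L_0$, the extended chain is separable and $\Psi\mapsto\Psi\otimes\Theta$ maps the generalized eigenspace of $t$ onto that of $ft$. In particular, $\mathcal E_t$ is given by (9) for the extended chain.*

Such a cut exists whenever at most three of $\mu_1,\dots,\mu_{2n}$ lie over $x_0$: put at most one in each of the three parts.

**Proof.** Choose $L_0$ so that $a^N\ne b^N$ and the two zeros of $f$ lie over distinct points. Require also that no zero of $F$ or $\tau_t$ lies over these points.

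At any given $x_0\in\mathbb C^*$, the first row $r$ of $\mathcal L_0(x_0)$ is a generic row vector. The second column of $\mathcal L_{n+1}(x_0)$ is a non-zero multiple of $r^\perp=(-r_2,r_1)^T$. Thus $\mathcal B^{\rm ext}(x_0)$ is proportional to $r\mathcal T(x_0)r^\perp$, which is generically non-zero wherever $\mathcal T$ is not scalar.

At the finitely many zeros of $\det\mathcal T$, the given cuts have $r\mathcal T'\ne0$ and $\mathcal T''r^\perp\ne0$ for generic $L_0$. At a zero of $\langle f\rangle$ we cut just after site $0$, using the invertibility of $\mathcal T$ there. At other points there are no determinant zeros. So the extended chain is separable.

Let $f(\eta)=0$. Then $z^{\rm ext}(\eta)=z^{\rm ext}(\omega\eta)=0$. For any admissible polynomial $\tilde t$ of the extended chain, the cyclic determinant therefore factorizes:

$$
P_{\tilde t}(\eta^N)=\tilde t(\eta)\,\tau_{\tilde t}(\omega\eta).
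$$

Also $\operatorname{tr}\mathcal T^{\rm ext}(\eta^N)=0$, while $\tau_{ft}(\omega\eta)\ne0$. In the local ring at $ft$, relation (3) thus forces $\tilde t(\eta)=0$ at both zeros of $f$. So $\tilde t=ft_1$, and the remaining equations are (3) for $t_1$.

The local rings at $t$ and at $ft$ are therefore isomorphic. By Proposition 1 the generalized eigenspaces have equal dimensions, so the injection is onto. ∎

## 6. Degeneracies

### 6.1. Powers of two

**Lemma 3.** *Let $t$ be an eigenvalue of a separable chain and let $x_0$ be a zero of $\beta$. For a suitable Baxter pair, the factor at $x_0$ in (9) has the following dimension.*

1. *If $x_0\in\mathbb C^*$ and $\mathcal A(x_0)\ne0$ or $\mathcal D(x_0)\ne0$, it is $2^m$, where $m$ is the least of the orders of $\mathcal B,\mathcal C,\mathcal A-\mathcal D,G_t$ at $x_0$.*
2. *If $x_0\in\mathbb C^*$ and $G_t(x_0)\ne0$, it is $1$. This case occurs whenever $\mathcal A(x_0)=\mathcal D(x_0)=0$ and the determinant zeros over $x_0$ are all equal.*
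3. *If $x_0\in\{0,\infty\}$, it is a power of two, and it is $1$ if that end is non-resonant.*

**Proof.** (1) Suppose $\mathcal A(x_0)\ne0$. Take $\alpha=\mathcal A^{1/N}$ and $\delta(\omega\lambda)=\omega^\rho F(\lambda)/\alpha(\lambda)$. Fix a local branch $\lambda$ over $x_0$ and put $y_s=\alpha^sq(\omega^s\lambda)$. The Baxter equation becomes

$$
y_{s+1}=t(\omega^s\lambda)y_s-z(\omega^s\lambda)y_{s-1},\qquad y_{s+N}=\mathcal Ay_s .
$$

Elimination shows that $\mathfrak B_t$ has the same cokernel as the $2\times2$ matrix $M_t(\lambda)-\mathcal A$. So only two exponents $e_1\le e_2$ can be non-zero, and $e_1$ is the least order of an entry of this matrix.

By (3), the matrix has trace $\mathcal D-\mathcal A$ and determinant $-\mathcal B\mathcal C$. With $\ell'=\operatorname{ord}\mathcal C$, we get $e_1+e_2=\ell+\ell'$. By Lemma 2 the exponent of two is

$$
\min(e_1,\ell)+\min(e_2,\ell)-\ell=\min(e_1,\ell,\ell').
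$$

The trace gives $e_1\le\operatorname{ord}(\mathcal A-\mathcal D)$. The entry $\tau_t(\lambda)$, taken on every branch, gives $e_1\le\operatorname{ord}G_t$. Hence the exponent is at most $m$.

Conversely, both off-diagonal entries have order at least $m$. The diagonal entries have a sum of order at least $m$ and a product of order at least $2m$, so each has order at least $m$. Thus $e_1\ge m$, and the exponent equals $m$.

If $\mathcal D(x_0)\ne0$, take $\delta=\mathcal D^{1/N}$ and apply the same argument to the transposed matrix.

(2) At $x_0$, the principal minors of order $N-1$ of $w\mathfrak B_t$ are the values of $\tau_t$ over $x_0$. If one is non-zero, only one exponent is non-zero, and Lemma 2 gives dimension $1$.

In the special case, use (6) with $i=0$ and $j=2n$, so that $\varphi=\mathcal A$ and $\psi=\mathcal D$. At $x_0$ the matrix is then tridiagonal, with zero corners and non-zero entries next to the diagonal. Its determinant vanishes. Two consecutive leading minors of such a matrix cannot both vanish, so the minor of order $N-1$ is non-zero.

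(3) At $0$ use the basis $1,\lambda,\dots,\lambda^{N-1}$. For $1\le s\le N-1$, the function $\mathfrak B_t\lambda^s$ is $O(\lambda^{s-1})$. Its coefficient of $\lambda^{s-1}$ is a non-zero multiple of $(\omega^s-1)(\omega^s-D_0)$. At most one of these numbers vanishes, and none does if $D_0^N\ne1$. So the corank modulo $x$ is at most two, and at most one in the non-resonant case. Lemma 2 applies.

At $\infty$ use the basis $\lambda^{-s}$. The corresponding numbers are $(\omega^s-1)(D_\infty\omega^s-A_\infty)$. ∎

**Theorem 4.** *Suppose that $\mathcal T$ is not identically scalar, and that $\mathcal T(x_0)\ne0$ whenever two distinct determinant zeros lie over $x_0$. Let $t$ be an eigenvalue with $\tau_t\not\equiv0$. Then $\dim\mathcal E_t$ is a power of two. If both ends are non-resonant, it is given by (4).*

**Proof.** The cuts $i=j=0$ or $i=0$, $j=2n$ satisfy the hypothesis of Theorem 3, so we pass to the extended chain. Its ends are resonant exactly when the original ones are, and Lemma 3(3) deals with them. There are three kinds of points in $\mathbb C^*$.

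- If two distinct zeros of $F$ lie over $x_0$, then $\mathcal T(x_0)$ is singular and non-zero, hence not scalar. For generic $L_0$ we have $\mathcal B^{\rm ext}(x_0)\ne0$. The point contributes to neither side of (4).
- At a zero of $\langle f\rangle$, both $G_t$ and $G_{ft}$ are non-zero. By Lemma 3(2) there is again no contribution.
- At every other zero of $\mathcal B^{\rm ext}$, case (1) or (2) of Lemma 3 applies. The least order of $\mathcal B,\mathcal C,\mathcal A-\mathcal D$ is the order of the traceless part of $\mathcal T$. It is unchanged by the extension, and so is the order of $G_t$.

Multiplying the local factors proves the theorem. ∎

In particular, if the ends are non-resonant and $\mathcal B,\mathcal C,\mathcal A-\mathcal D$ are coprime, every eigenspace is one-dimensional. This is an explicit condition in place of the "almost all parameters" of [7], and it holds for either parity of $N$.

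### 6.2. The homogeneous chain

Let all $\mathcal L_k$ equal $\mathcal L$, with eigenvalues $y_\pm(x)$. Then $\mathcal T=U_n\mathcal L+\text{scalar}$, where

$$
U_n=\frac{y_+^n-y_-^n}{y_+-y_-}.
$$

Suppose that $c^N\ne d^N$, that $\mathcal L(x)$ is nowhere nilpotent, and that the ends are non-resonant. Then $\gcd(\mathcal B,\mathcal C,\mathcal A-\mathcal D)=U_n$ up to a constant, and

$$
\dim\mathcal E_t=2^{\,\deg\gcd(U_n,G_t)} .
$$

For $N=2$ we have $\tau_t=t$, so $G_t(\lambda^2)$ is the largest even factor of $t(\lambda)$.

### 6.3. Binomial degeneracies

**Theorem 5.** *For every $N\ge2$ and $1\le\ell\le N-1$, there is a BBS chain with $N$ sites and non-resonant ends that has an eigenspace of dimension exactly $\binom N\ell$.*

**Proof.** *The chain.* Fix $\Delta\notin\{0,1,-1\}$ and put

$$
y=1-x,\qquad Y=\begin{pmatrix}1&x\\1&1\end{pmatrix},\qquad \bar Y=\begin{pmatrix}1&-x\\-1&1\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&\Delta\end{pmatrix}.
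$$

Then $Y\bar Y=y$. Consider

$$
\mathcal T=Y^N\,\bar Y^\ell\,(Z\bar Y)\,\bar Y^{N-\ell-1}=y^\ell\,Y^{N-\ell}Z\,\bar Y^{N-\ell}.
$$

Group the $2N$ factors in pairs, and insert $\operatorname{diag}(1,\sigma)\operatorname{diag}(1,\sigma^{-1})$ inside each pair. For suitable $\sigma$ the pair takes the form $H_{2k-1}H_{2k}$. This fixes the $N$th powers of all parameters, and they are non-zero.

The eigenvalues of $\mathcal T$ are $y^N$ and $\Delta y^N$. Therefore $D_0^N=\Delta$ and $\{A_\infty^N,D_\infty^N\}=\{\epsilon,\epsilon\Delta\}$, so both ends are non-resonant.

Choose the phases of $\kappa_k,a_k,c_k$ so that one of $A_\infty,D_\infty$ equals $-1$. Then choose the phases of $b_k,d_k$ so that $\mu_1,\dots,\mu_N$ run through all the $N$th roots of unity, and so do $\mu_{N+1},\dots,\mu_{2N}$. This gives $\omega^\rho F=D_0y^2$. Comparing leading coefficients, $A_\infty D_\infty=D_0$.

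*The eigenvalue.* It follows that $t=(1+D_0)y$ is admissible. The matrix $\Gamma$ depends only on $x$ and has eigenvalues $y$ and $D_0y$. Hence $P_t=(1+\Delta)y^N$, and (3) holds.

*The factor at $x=1$.* We have

$$
\mathcal B=(\Delta-1)\,y^\ell\,(Y^{N-\ell})_{11}(Y^{N-\ell})_{12},
$$

which has a zero of order exactly $\ell$ at $x=1$. Take the cut $i=j=N$ there. At $x=1$, the first row of $Y^N$ is $2^{N-1}(1,1)$, and the second column of the remaining product is $2^{N-2}(1+\Delta)(-1,1)^T$. Both are non-zero, so the chain is separable.

In Lemma 1 these vectors give $\psi(1)=s$ with $s=(1+\Delta)/2$. The diagonal insertions do not affect $\psi\langle F'\rangle$. Since $F'$ and $F''$ are constant multiples of $y$, formula (6) gives $\mathfrak B_t=y\,\mathfrak B'$ with $\mathfrak B'$ holomorphic. At $x=1$,

$$
\langle w\rangle\det\mathfrak B'=1+\Delta-s-\frac\Delta s=-\frac{(s-1)(s-\Delta)}{s}\ne0 .
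$$

So $e(1)=(1,\dots,1)$, and by Lemma 2 this zero contributes $\binom N\ell$.

*The other factors.* At any other zero of $\beta$ in $\mathbb C^*$, the matrix $\mathcal T$ is triangular with distinct non-zero eigenvalues. Lemma 3(1) gives the factor $1$ there, and Lemma 3(3) gives the factor $1$ at the ends. ∎

For example, the three-state chain with three sites can have an exactly threefold degenerate eigenvalue within one charge sector. The non-vanishing hypothesis in Theorem 4 therefore cannot be dropped.

## 7. Conclusion

The separation of variables of [1] continues to every separable BBS chain, once functions on a finite grid are replaced by the algebra $R_p$. The functional relation determines the eigenvalues and their algebraic multiplicities. The Smith normal form of the Baxter operator determines the eigenspaces.

Three cases remain in which we obtain only the algebraic multiplicities:

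- $\mathcal T$ is identically scalar, as at the superintegrable point.
- Some point has no cut of the kind required in Theorem 3. This needs at least four determinant zeros over that point.
- The chain is not separable and $\tau_t\equiv0$. This needs both ends to be resonant.

## Appendix. Proof of (13)

Write $u,v$ for the Weyl operators at site $0$ and $u',v'$ for those at site $n+1$. Then $u'\Theta=u\Theta$ and $v'\Theta=v^{-1}\Theta$. Using also $uv=\omega vu$, we find that the entries of $L_{n+1}L_0$ act on $\Theta$ as

$$
\begin{aligned}
(11):\quad&(1+\lambda\kappa v)(1+\lambda\kappa'v^{-1})+\lambda(c-\omega dv)(a'-\omega^{-1}b'v^{-1}),\\
(12):\quad&\lambda u^{-1}\big[(a-bv)(1+\lambda\kappa'v^{-1})+(\lambda ac+\omega bdv/\kappa)(a'-\omega^{-1}b'v^{-1})\big],\\
(21):\quad&u\big[(1+\lambda\kappa v/\omega)(c'-\omega d'v^{-1})+(c-dv)(\lambda a'c'+b'd'v^{-1}/\kappa')\big],\\
(22):\quad&\lambda(a-bv/\omega)(c'-\omega d'v^{-1})+(\lambda ac+bdv/\kappa)(\lambda a'c'+b'd'v^{-1}/\kappa').
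\end{aligned}
$$

With the parameters $\kappa',a',b',c',d'$ of Section 5, all terms in $v$ and $v^{-1}$ cancel. The remaining terms are $f,0,0,f$. Averaging gives $\mathcal L_{n+1}\mathcal L_0=\langle f\rangle$. The two added sites contribute the factors $(bd/\kappa)f(\omega\lambda)$ and $(\kappa/bd)f(\lambda)$ to $F^{\rm ext}$.
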